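# A short proof of the Koh–Seo weighted Strichartz estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koh and Seo proved weighted $L^2$ Strichartz estimates and global well-posedness for higher-order Schrödinger equations with time-dependent potentials in a two-parameter Morrey class. We give an elementary proof in their full range, including the endpoint. The kernel of the propagator is bounded by $|x|^{\alpha-n}|t|^{\beta-1}$. This positive kernel is controlled by an almost orthogonality property of indicator functions of dyadic boxes. No maximal functions, Muckenhoupt weights, square functions or interpolation theorems are needed.

## 1. The theorems

Write $z=(x,t)\in\mathbb R^n\times\mathbb R$, where $n\ge1$. A *box* is a set $R=Q\times I$, where $Q$ is an axis-parallel cube of side $r$ and $I$ is an interval of length $l$. Put

$$
\lambda_R=r^\alpha l^\beta,\qquad 
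[w]=\|w\|_{\mathfrak L^{\alpha,\beta,p}}=\sup_R\ \lambda_R\Big(\frac1{|R|}\int_R|w|^p\Big)^{1/p}.
$$

Throughout we assume the hypotheses of Koh and Seo [8]:

$$
a>\frac{n+2}2,\quad 1<p<2,\quad 0<\alpha\le\frac np,\quad 0<\beta\le\frac1p,\quad
\alpha+a\beta=a,\quad \alpha+\beta\ge\frac{n+2}2 .
$$

Implicit constants depend only on $n,a,\alpha,\beta,p$. Let

$$
U(t)=e^{it(-\Delta)^{a/2}},\qquad TF(t)=\int_0^tU(t-s)F(s)\,ds .
$$

Weighted spaces are taken over $\mathbb R^{n+1}$. A weight $w\ge0$ may vanish on a set of positive measure. Elements of $L^2(w^{-1})$ are then understood to vanish on that set.

**Theorem A** ([8, Theorem 1.2]). *If $w\ge0$ and $[w]<\infty$, then*

$$
\|U(t)f\|_{L^2(w)}\lesssim[w]^{1/2}\|f\|_2, \tag{1}
$$

$$
\|TF\|_{L^2(w)}\lesssim[w]\,\|F\|_{L^2(w^{-1})}. \tag{2}
$$

**Theorem B** ([8, Theorem 1.1]). *Let $[V]$ be sufficiently small, $u_0\in L^2(\mathbb R^n)$ and $F\in L^2(|V|^{-1})$. Then*

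$$
i\partial_tu+(-\Delta)^{a/2}u+Vu=F,\qquad u(0)=u_0,
$$

*has a unique solution in $L^2(|V|)$. It belongs to $C_tL^2_x$ and satisfies*

$$
\|u\|_{L^2(|V|)}\lesssim[V]^{1/2}\|u_0\|_2+[V]\,\|F\|_{L^2(|V|^{-1})}, \tag{3}
$$

$$
\sup_t\|u(t)\|_2\lesssim\|u_0\|_2+[V]^{1/2}\|F\|_{L^2(|V|^{-1})}. \tag{4}
$$

As in [8], a solution means a solution of the Duhamel integral equation.

## 2. Previous work and what is new

**Earlier proofs.** The proof in [8], inspired in part by Barceló, Bennett, Carbery, Ruiz and Vilela [2], has five stages.

1. The map $w\mapsto(M_xw^\rho)^{1/\rho}$, $1<\rho<p$, is shown to be bounded on $\mathfrak L^{\alpha,\beta,p}$, using the Hardy–Littlewood maximal theorem.
2. The Coifman–Rochberg theorem reduces the problem to weights that are uniformly $A_2$ in $x$.
3. Kurtz's weighted Littlewood–Paley theorem reduces it to one frequency scale.
4. Stationary phase and a space-time decomposition give three bilinear estimates.
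5. These are combined by bilinear real interpolation and the identification of the interpolation spaces of weighted $L^2$ and $\ell^q$ spaces.

Koh and Seo later treated a larger class of weights, for radial data in [9] and for general data in [10]. Both papers still use maximal functions, weighted Littlewood–Paley theory and bilinear interpolation. For (1) and (2), the results of [10] require $p>1+\frac{n}{2(a-1)}$, so they do not contain Theorem A. I know of no proof of the full theorem other than the original one.

**The new proof.** Put

$$
k(x,t)=|x|^{\alpha-n}|t|^{\beta-1}.
$$

We replace the five stages by two lemmas. The first does not involve the equation, and the second does not involve the weight.

**Lemma 1.** *If $w\ge 0$, $[w]<\infty$ and $F,G\in L^2(w^{-1})$, then*

$$
\iint k(z-z')\,|F(z')|\,|G(z)|\,dz'\,dz\lesssim[w]\,\|F\|_{L^2(w^{-1})}\|G\|_{L^2(w^{-1})}.
$$

**Lemma 2.** *If $t\ne0$ and $f,g\in L^1\cap L^2(\mathbb R^n)$, then*

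$$
|\langle U(t)f,g\rangle|\lesssim\iint k(x-x',t)\,|f(x')|\,|g(x)|\,dx'\,dx .
$$

Both are proved in full below, using Hölder's inequality, Plancherel's theorem, integration by parts and geometric series. Since $k$ is positive, (1) and (2) follow from a single inequality. The endpoint $\alpha+\beta=\frac{n+2}2$ needs no separate treatment.

The contributions of this note are the reduction to these lemmas and the short proof of Lemma 1 through the Gram matrix estimate (5). I have not found either in the literature.

**Credit.** I do not claim the statements of the lemmas as new. Pointwise kernel bounds of the kind in Lemma 2 are classical; see Miyachi [11], Ben-Artzi, Koch and Saut [3], and the references in [7].

Lemma 1 is a two-parameter form of the Fefferman–Phong inequality [4, 14]. Sawyer and Wang [13] proved such inequalities from $L^{q_1}$ to $L^{q_2}$ with $q_1<q_2$, which excludes our case. A diagonal version is stated in the preprint [16], with a much longer argument based on [14] and a cone decomposition. The dyadic inequality (7) below is a Carleson embedding on a product of two trees, and general testing criteria for such embeddings are given in [1, 12]. None of these results is used here.

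The devices we use are standard: almost orthogonality in the spirit of Cotlar and Stein [15, Ch. VII], averaging over translated dyadic grids [5, 6], Weyl–van der Corput differencing, and the $TT^*$ argument. The deduction of Theorem B from Theorem A is the contraction argument of [8].

## 3. Proof of Lemma 1

The case $[w]=0$ is trivial, so by homogeneity we may assume $[w]=1$.

For $j=(j_1,j_2)\in\mathbb Z^2$, let $\mathcal D_j$ be the standard partition of $\mathbb R^{n+1}$ into half-open dyadic boxes with $r=2^{j_1}$ and $l=2^{j_2}$. Put

$$
\mathcal D=\bigcup_j\mathcal D_j,\qquad e_R=\Big(\frac{\lambda_R}{|R|}\Big)^{1/2}\mathbf 1_R .
$$

**Step 1: boxes of different shapes are almost orthogonal in $L^2(w)$.** Fix $j,m\in\mathbb Z^2$. Let $j\wedge m$ and $j\vee m$ be their coordinatewise minimum and maximum.

Suppose that $R\in\mathcal D_j$ and $R'\in\mathcal D_m$ meet. Their spatial cubes are nested, and so are their time intervals. Hence $S=R\cap R'$ belongs to $\mathcal D_{j\wedge m}$, and both boxes lie in one $P\in\mathcal D_{j\vee m}$. Moreover,

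$$
|R||R'|=|S||P|,\qquad\lambda_R\lambda_{R'}=\lambda_S\lambda_P,\qquad
\frac{\lambda_S}{\lambda_P}=2^{-\alpha|j_1-m_1|-\beta|j_2-m_2|}=:\delta_{j-m}.
$$

Let $w_S$ be the mean of $w$ over $S$. Hölder's inequality gives

$$
(\lambda_Sw_S)^p\le\frac{\lambda_S^p}{|S|}\int_Sw^p\le1 .
$$

Since $p<2$, it follows that $(\lambda_Sw_S)^2\le(\lambda_Sw_S)^p$. Therefore

$$
\Big(\int e_Re_{R'}\,w\Big)^2
=\frac{\lambda_P|S|}{\lambda_S|P|}\,(\lambda_Sw_S)^2
\le\delta_{j-m}^{\,p-1}\,\frac{\lambda_P^p}{|P|}\int_Sw^p .
$$

Different pairs $(R,R')\in\mathcal D_j\times\mathcal D_m$ have disjoint intersections $S$. Summing over the pairs inside a fixed $P\in\mathcal D_{j\vee m}$, and using $[w]=1$ again, we get

$$
\sum_{\substack{R\in\mathcal D_j,\ R'\in\mathcal D_m\\ R,R'\subset P}}\Big(\int e_Re_{R'}\,w\Big)^2\le\delta_{j-m}^{\,p-1}. \tag{5}
$$

**Step 2: a Bessel inequality.** Let $(c_R)_{R\in\mathcal D}$ be real and finitely supported, and put $\gamma_j=(\sum_{R\in\mathcal D_j}c_R^2)^{1/2}$. Expand the square below. For each $j,m$, apply Cauchy–Schwarz and (5) inside each $P$, and then Cauchy–Schwarz in $P$:

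$$
\begin{aligned}
\Big\|\sum_Rc_Re_R\Big\|_{L^2(w)}^2
&\le\sum_{j,m}\delta_{j-m}^{(p-1)/2}\sum_{P\in\mathcal D_{j\vee m}}
\Big(\sum_{\substack{R\in\mathcal D_j\\R\subset P}}c_R^2\Big)^{1/2}
\Big(\sum_{\substack{R'\in\mathcal D_m\\R'\subset P}}c_{R'}^2\Big)^{1/2}\\
&\le\sum_{j,m}\delta_{j-m}^{(p-1)/2}\gamma_j\gamma_m\ \le\ B\sum_Rc_R^2 .
\end{aligned} \tag{6}
$$

The last step uses $2\gamma_j\gamma_m\le\gamma_j^2+\gamma_m^2$. The constant $B=\sum_{j\in\mathbb Z^2}\delta_j^{(p-1)/2}$ is finite because $p>1$ and $\alpha,\beta>0$.

By (6), $\big|\sum_Rc_R\int|F|e_R\big|\le B^{1/2}\|F\|_{L^2(w^{-1})}\|c\|_{\ell^2}$. Duality in $\ell^2$ gives

$$
\sum_{R\in\mathcal D}\Big(\int|F|\,e_R\Big)^2\le B\,\|F\|_{L^2(w^{-1})}^2 . \tag{7}
$$

Since $[w]$ is translation invariant, (7) also holds for every translated grid $\mathcal D+h$.

**Step 3: averaging over translations.** Let $L\in\mathbb N$, and choose $h$ uniformly at random in $[0,2^L)^{n+1}$. Consider $z=(x,t)$ and $z'=(x',t')$ with $x\ne x'$, $t\ne t'$ and $|z-z'|\le2^{L-1}$. Choose powers of two $r,l\le2^L$ such that

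$$
r/4<|x-x'|\le r/2,\qquad l/4<|t-t'|\le l/2 .
$$

In each coordinate, independently, the translated grid with sides $r,l$ separates $z$ from $z'$ with probability at most $1/2$. So with probability at least $2^{-n-1}$, both points lie in one box $R\in\mathcal D+h$ with these sides. For that box, $e_R(z)e_R(z')=r^{\alpha-n}l^{\beta-1}\gtrsim k(z-z')$. Hence

$$
k(z-z')\,\mathbf 1_{\{|z-z'|\le2^{L-1}\}}\lesssim\mathbb E_h\sum_{R\in\mathcal D+h}e_R(z)e_R(z')\qquad\text{a.e.}
$$

Multiply by $|F(z')||G(z)|$ and integrate. By Cauchy–Schwarz and (7), the right side contributes at most $B\|F\|_{L^2(w^{-1})}\|G\|_{L^2(w^{-1})}$. Letting $L\to\infty$ proves the lemma. ∎

## 4. Proof of Lemma 2

Fix a smooth $\phi\ge0$, supported in $A=\{1/2\le|\xi|\le2\}$, with $\sum_{N\in2^{\mathbb Z}}\phi(\xi/N)=1$ for $\xi\ne0$. Put

$$
J(y,\tau)=\int e^{i(y\cdot\xi+\tau|\xi|^a)}\phi(\xi)\,d\xi .
$$

By Plancherel's theorem, $U(t)f=(2\pi)^{-n}\sum_NN^nJ(N\,\cdot\,,N^at)*f$ in $L^2$. It therefore suffices to prove

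$$
\sum_NN^n|J(Nx,N^at)|\lesssim k(x,t)\qquad(x\ne0,\ t\ne0). \tag{8}
$$

**Two bounds for $J$.** We use the usual integration by parts estimate. Let $\psi$ be smooth and supported in $A$, and let $\Phi$ be real and smooth near $\operatorname{supp}\psi$. Suppose that on this support $|\nabla\Phi|\gtrsim\mu$ and $|\partial^\nu\Phi|\lesssim\mu$ for $1\le|\nu|\le n+2$. Then

$$
\Big|\int e^{i\Phi}\psi\Big|\lesssim(1+\mu)^{-n-1}\|\psi\|_{C^{n+1}} . \tag{9}
$$

This is trivial for $\mu\le1$. For $\mu>1$, integrate by parts $n+1$ times with the operator $(i|\nabla\Phi|^2)^{-1}\nabla\Phi\cdot\nabla$.

Put $M=a2^a$. The phase of $J$ has gradient $y+\tau a|\xi|^{a-2}\xi$. If $|y|>M|\tau|$ or $|y|<|\tau|/M$, this gradient has size $\gtrsim|y|+|\tau|$ on $A$. So (9) gives

$$
|J(y,\tau)|\lesssim(1+|y|+|\tau|)^{-n-1}\qquad\text{unless}\quad |\tau|/M\le|y|\le M|\tau| . \tag{10}
$$

For all $y$ and $\tau$ we also have

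$$
|J(y,\tau)|\lesssim(1+|\tau|)^{-n/2}. \tag{11}
$$

To prove this, expand the square:

$$
|J(y,\tau)|^2\le\int_{|\eta|\le4}\Big|\int e^{i\tau(|\xi+\eta|^a-|\xi|^a)}\phi(\xi+\eta)\phi(\xi)\,d\xi\Big|\,d\eta .
$$

On the support of the inner integrand, both $\xi$ and $\xi+\eta$ lie in the compact set $A$. Each derivative of $|\xi|^a$ is Lipschitz on $A$. Since $a>1$, the gradient map $\xi\mapsto a|\xi|^{a-2}\xi$ is a diffeomorphism of $\mathbb R^n\setminus\{0\}$, so it is bi-Lipschitz on $A$. Thus (9) applies to the inner integral with $\mu=|\tau||\eta|$, and

$$
|J(y,\tau)|^2\lesssim\int_{|\eta|\le4}(1+|\tau||\eta|)^{-n-1}\,d\eta\lesssim(1+|\tau|)^{-n}.
$$

**Summation.** For each $N$ write $y=Nx$, $\tau=N^at$ and $\rho_N=|y|+|\tau|$. Put $\sigma=n+1-\alpha-\beta$. Since $\alpha<n$, $\beta<1$ and $\alpha+\beta\ge\frac{n+2}2$, we have

$$
0<\sigma\le n/2 .
$$

The relation $\alpha+a\beta=a$ gives

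$$
N^n=k(x,t)\,|y|^{n-\alpha}|\tau|^{1-\beta}\le k(x,t)\,\rho_N^\sigma .
$$

It remains to show that $\sum_N\rho_N^\sigma|J(y,\tau)|\lesssim1$.

Since $|y|/|\tau|=N^{1-a}|x|/|t|$, only $O(1)$ values of $N$ fall in the exceptional range of (10). For these, $\rho_N\approx|\tau|$. By (11), each contributes $\lesssim\rho_N^\sigma(1+\rho_N)^{-n/2}\le1$.

By (10), every other $N$ contributes $\lesssim\min(\rho_N^\sigma,\rho_N^{-1})$. Since $\rho_{2N}\ge2\rho_N$, these terms sum to $O(1)$. This proves (8). ∎

## 5. Proof of the theorems

**Proof of Theorem A.** Write $X=L^2(w^{-1})$, and let $X_0$ be its dense subspace of bounded, compactly supported functions. Lemmas 2 and 1 give, for $F,G\in X_0$,

$$
\iint\big|\langle U(t-s)F(s),G(t)\rangle\big|\,ds\,dt\lesssim[w]\,\|F\|_X\|G\|_X . \tag{12}
$$

For any locally integrable $v$,

$$
\|v\|_{L^2(w)}=\sup\Big\{\Big|\int v\,\overline G\,\Big|:\ G\in X_0,\ \|G\|_X\le1\Big\}.
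$$

Indeed, test against multiples of $wv\,\mathbf 1_{\{|z|+w+|v|\le L\}}$ and let $L\to\infty$. Restricting the integral in (12) to $s$ between $0$ and $t$ therefore proves (2) for $F\in X_0$.

Next take $G=F$ in (12). For every interval $I\subset\mathbb R$,

$$
\Big\|\int_IU(-s)F(s)\,ds\Big\|_2^2=\int_I\int_I\langle U(t-s)F(s),F(t)\rangle\,ds\,dt\lesssim[w]\,\|F\|_X^2 .
$$

With $I=\mathbb R$ this gives (1) by duality, because

$$
\int\langle U(t)f,F(t)\rangle\,dt=\Big\langle f,\int U(-t)F(t)\,dt\Big\rangle .
$$

With $I$ the interval between $0$ and $t$, it gives

$$
\sup_t\|TF(t)\|_2\lesssim[w]^{1/2}\|F\|_X . \tag{13}
$$

For $F\in X_0$ we have $TF\in C_tL^2_x$. Hence $T$ extends by continuity to a map $X\to C_tL_x^2$ satisfying (13). Estimate (2) passes to the limit by Fatou's lemma along an almost everywhere convergent subsequence.

This extension is the Duhamel integral, taken weakly. That is, for $g\in L^2(\mathbb R^n)$,

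$$
\langle TF(t),g\rangle=\int_0^t\!\!\int F(x,s)\,\overline{U(s-t)g(x)}\,dx\,ds .
$$

The identity holds on $X_0$, and by (1) its right side converges absolutely and is continuous in $F\in X$. ∎

**Proof of Theorem B.** Take $w=|V|$. The Duhamel equation is

$$
u=U(t)u_0-iTF+iT(Vu). \tag{14}
$$

Since $\|Vu\|_X=\|u\|_{L^2(w)}$, estimate (2) shows that $u\mapsto iT(Vu)$ has norm at most $1/2$ on $L^2(w)$ when $[V]$ is small. So (14) has a unique solution in $L^2(w)$, and

$$
\|u\|_{L^2(w)}\le2\|U(t)u_0\|_{L^2(w)}+2\|TF\|_{L^2(w)} .
$$

Together with (1) and (2), this gives (3).

The right side of (14) depends only on the class of $u$ in $L^2(w)$. It therefore determines $u$ also where $V=0$, and it lies in $C_tL^2_x$. By (13),

$$
\sup_t\|u(t)\|_2\lesssim\|u_0\|_2+[V]^{1/2}\big(\|F\|_X+\|u\|_{L^2(w)}\big).
$$

Inserting (3) and using $[V]\lesssim1$ gives (4). ∎

**Remark (the Airy equation).** The results of [8] for $e^{-t\partial_x^3}$, under the same hypotheses with $n=1$ and $a=3$, follow as well. In Section 4, split $\phi$ into the two smooth functions $\phi\mathbf 1_{\{\pm\xi>0\}}$. On their supports $\xi^3=\pm|\xi|^3$, so (10) and (11) hold for each piece. The rest of the proof is unchanged, apart from constant factors of modulus one in (14).
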